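\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mod}{\mathop{\mathrm{Mod}}\nolimits}
\newcommand{\PMod}{\mathop{\mathrm{PMod}}\nolimits}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\title[Finiteness beyond the stable range]{Finiteness beyond the stable range for stabilized homology classes of Torelli groups and Johnson kernels}
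\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homology group $H_k(\I_g)$ of the genus~$g$ Torelli group is known to be finitely generated for $k\le g-2$ and not finitely generated for $2g-3\le k\le 3g-5$. We prove a finiteness theorem inside the gap between these ranges. If a class in $H_k(\I_g)$ is supported on a genus~$h$ subsurface with connected boundary, $h\le g-2$, and $k\le 2g-h-3$, then its orbit under the mapping class group spans a finitely generated abelian group. For $h<g/2$ this covers all homology classes of the subsurface Torelli group, whose degrees reach about $3g/2$. The same theorem holds for the Johnson kernel. The main step is a vanishing theorem, modulo a suitable class of modules, for the twisted homology of surface braid groups. It adds two degrees to the range for each handle outside the support. We do not prove that the whole group $H_k(\I_g)$ is finitely generated in these degrees.
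\end{abstract}

\maketitle

\section{Introduction}

Homology is integral unless coefficients are indicated. We write $T_\delta$ for the left Dehn twist about a curve~$\delta$ and $(a,b)=aba^{-1}b^{-1}$ for the commutator.

\subsection{Torelli groups}
Let $\Sigma_g$ be a closed oriented surface of genus $g\ge3$, and put $H=H_1(\Sigma_g)$. The \textit{Torelli group} $\I_g$ is the kernel of the surjection $\Mod(\Sigma_g)\to\Sp(H)$. A basic problem about this group is to decide which of the groups $H_k(\I_g)$ are finitely generated.

Johnson~\cite{Joh83} showed that $\I_g$ itself is finitely generated. Gaifullin~\cite{Gai26a} recently proved that $H_k(\I_g)$ is finitely generated for $k\le g-2$, and then settled the case of $H_2(\I_3)$ in~\cite{Gai26b}. In the other direction, $\I_g$ has cohomological dimension $3g-5$, and $H_k(\I_g)$ is not finitely generated for $2g-3\le k\le 3g-5$. These results are due to Bestvina, Bux, and Margalit~\cite{BBM10} and to Gaifullin~\cite{Gai24}. The present paper concerns the degrees $g-1\le k\le 2g-4$.

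Let $F\subset\Sigma_g$ be a connected subsurface of genus~$h$, where $1\le h\le g-1$, with one boundary component. Extension by the identity makes $\Mod(F)$ a subgroup of $\Mod(\Sigma_g)$. Given a normal subgroup $L$ of $\Mod(\Sigma_g)$, we say that a class in $H_k(L)$ is \textit{supported on}~$F$ if it lies in the image of $H_k(L\cap\Mod(F))$. We say that it is \textit{supported in genus}~$h$ if this holds for some such~$F$. For $L=\I_g$, these are the translates of the classes obtained by stabilization from the Torelli group $\I_h^1$ of a genus~$h$ surface with one boundary component.

\begin{thm}\label{thm_I}
Suppose that $1\le h\le g-2$ and $k\le 2g-h-3$. If $z\in H_k(\I_g)$ is supported in genus~$h$, then the $\Sp(H)$-orbit of~$z$ spans a finitely generated abelian group.
\end{thm}

For $k\le g-2$ this is contained in~\cite{Gai26a}, so the content of the theorem lies in the additional $g-h-1$ degrees. No hypothesis is imposed on the class apart from its support.

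\begin{remark}
The finiteness is created by stabilization. Before stabilization, the orbit of a single class may span a group of infinite rank. By a theorem of Mess~\cite{Mes92}, this already happens for the class in $H_1(\I_2^1)$ of a twist about a genus~$1$ separating curve. When $h$ is close to~$g/2$, the degrees $2h-3\le k\le 3h-5$ in which $H_k(\I_h)$ is not finitely generated run from about~$g$ to about~$3g/2$. If $h<g/2$, then Theorem~\ref{thm_I} applies in all of them.
\end{remark}

\begin{remark}\label{rem_short}
Theorem~\ref{thm_I} falls short of the finite generation of $H_k(\I_g)$. It says nothing about classes that need the whole surface. Moreover, it treats one orbit at a time, and we do not know whether $H_k(\I_h^1)$ is always spanned by finitely many orbits. What it does show is that, in the stated range, no construction that takes translates of finitely many cycles supported in genus~$h$ can produce infinitely generated homology.
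\end{remark}

\subsection{Johnson kernel}
The \textit{Johnson kernel} $\K_g$ is the group generated by the twists about separating curves. By results of Johnson~\cite{Joh80}, \cite{Joh85}, it is the kernel of a surjective equivariant homomorphism
$$
\tau\colon \I_g\longrightarrow U_g=(\wedge^3H)/(\Omega\wedge H),
$$
where $\Omega$ is dual to the intersection form. The group $\K_g$ is finitely generated for $g\ge12$ by Ershov and He~\cite{ErHe18}, and for $g\ge4$ by Church, Ershov, and Putman~\cite{CEP22}. The group $H_1(\K_g)$ is finitely generated for all $g\ge3$ by Gaifullin~\cite{Gai25}. On the other hand, $\K_g$ has cohomological dimension $2g-3$, see~\cite{BBM10}, and $H_{2g-3}(\K_g)$ is not finitely generated~\cite{Gai22}. Our second result has the same range as the first.

\begin{thm}\label{thm_K}
Suppose that $1\le h\le g-2$ and $k\le 2g-h-3$. If $z\in H_k(\K_g)$ is supported in genus~$h$, then the $\Mod(\Sigma_g)$-orbit of~$z$ spans a finitely generated abelian group.
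\end{thm}

\subsection{Method and a general result}
Both theorems come from the following statement. It applies, for instance, to every term of the Johnson filtration and of the lower central series of~$\I_g$.

\begin{thm}\label{thm_gen}
Let $L\subset\I_g$ be a normal subgroup of $\Mod(\Sigma_g)$ such that $N=\I_g/L$ is polycyclic. Suppose that $1\le h\le g-2$ and $k\le 2g-h-3$. If $z\in H_k(L)$ is supported in genus~$h$, then the $\Mod(\Sigma_g)$-orbit of~$z$ spans a finitely generated $\Z N$-module.
\end{thm}

Theorem~\ref{thm_I} is the case $L=\I_g$.

\begin{proof}[Deduction of Theorem~\ref{thm_K}]
We use the finite generation criterion of~\cite{Gai25}, together with the subgroup displacement property of~$U_g$ proved there. They give the following statement. Let $Y$ be a module over $\Mod(\Sigma_g)/\K_g$ that is finitely generated over $\Z U_g$. If each element of~$Y$ is annihilated by a product of elements $u-1$, where the $u$'s are nontrivial elements of~$U_g$, then $Y$ is a finitely generated abelian group.

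Let $Y$ be the span of the orbit of~$z$. It is finitely generated over $\Z U_g$ by Theorem~\ref{thm_gen}. The complement of the subsurface~$F$ supporting~$z$ has genus at least~$2$, so it supports a genus~$1$ bounding pair map. This map centralizes $\Mod(F)$ and therefore fixes~$z$. Its image under~$\tau$ is nontrivial~\cite{Joh80}. Thus each translate of~$z$ is fixed by a nontrivial element of~$U_g$, and the criterion applies.
\end{proof}

For $x\in H$, let $t_x$ be the transvection $w\mapsto w+(w\cdot x)x$. We take from~\cite{Gai26a} the idea of studying one transvection at a time with the help of the complex of homologous curves, and then invoking bounded generation of $\Sp(H)$. By Minahan's theorem~\cite{Min23}, that complex is $(g-3)$-acyclic, which accounts for the range $k\le g-2$ in~\cite{Gai26a}.

To go further, we cut $\Sigma_g$ along $r=g-h$ curves lying outside~$F$. The stabilizer of these curves maps onto $\Mod(\Sigma_h)$, and the kernel is a central extension of a pure braid group on $2r$ strands. We apply Minahan's theorem only to~$\Sigma_h$, where it yields $h-2$ degrees. The braid group yields $2r$ more, since its relevant twisted homology is \textit{small} below degree~$2r$ (Proposition~\ref{propos_fibre}). Smallness is a variant, for polycyclic groups, of the torsion condition used in~\cite{Gai25}. It produces a nontrivial element of a Heisenberg group with centre $\langle t_x\rangle$ that acts finitely on some vector. The symmetry of the unused handles then gives the same conclusion for~$t_x$ itself.

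\subsection{Two applications}
If the support is small enough, the restriction on the degree disappears.

\begin{cor}\label{cor_all}
Let $z$ be a homology class of any degree supported in genus $h\ge1$. Its orbit spans a finitely generated abelian group in each of the following cases:
\begin{enumerate}
\item $z\in H_*(\I_g)$ and $2h\le g-1$;
\item $z\in H_*(\K_g)$ and $3h\le 2g-2$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $h\le g-2$. The intersections of $\I_g$ and $\K_g$ with $\Mod(F)$ are the Torelli group $\I_h^1$ and the Johnson kernel $\K_h^1$ of~$F$. We claim that their cohomological dimensions are at most $3h-2$ and $2h-1$, respectively. For $h=1$ both groups are infinite cyclic. For $h\ge2$ they map to $\I_h$ and~$\K_h$, which have dimensions $3h-5$ and $2h-3$ by~\cite{BBM10}. The first kernel is the fundamental group of the unit tangent bundle of~$\Sigma_h$, a closed aspherical $3$-manifold. The second kernel has infinite index in the first, so its dimension is at most~$2$. This proves the claim. The hypotheses say that $3h-2$, respectively $2h-1$, does not exceed $2g-h-3$.
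\end{proof}

\begin{cor}
Let $z$ be as in Theorem~\ref{thm_I}. There is a finite index subgroup of\/ $\Sp_{2g}(\Z)$ such that, for every $u\in H^k(\I_g;\Q)$, the function $a\mapsto\langle u,az\rangle$ is a polynomial in the entries of~$a$ on each coset of this subgroup.
\end{cor}

\begin{proof}
By Theorem~\ref{thm_I}, these functions are matrix coefficients of one finite-dimensional representation over~$\Q$. By~\cite[Theorem~16.2]{BMS67}, any such representation agrees with an algebraic one on a finite index subgroup.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{section_small} contains the algebra of small modules. In Section~\ref{section_stab} we describe the stabilizer of a system of curves outside~$F$. Section~\ref{section_twist} deals with the action of multitwists on the homology of point-pushing subgroups. The homology of the braid group and of the stabilizer is studied in Sections~\ref{section_fibre} and~\ref{section_base}, respectively. Theorem~\ref{thm_gen} is proved in Section~\ref{section_proof}, and Section~\ref{section_open} lists open questions.

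\section{Small modules over polycyclic groups}\label{section_small}

We will often use Hall's theorem~\cite{Hal54} that the integral group ring of a polycyclic group is Noetherian.

Let $\Pi$ be a polycyclic group and $\Pi_0$ a normal subgroup such that $\Lambda=\Pi/\Pi_0$ is free abelian. For a subspace $V\subset\Lambda\otimes\Q$, let $\Pi_V$ be the preimage of $V\cap\Lambda$ in~$\Pi$. For a $\Pi$-module~$Y$, set
$$
Y^V=\{v\in Y \mid \Z\Pi_V\cdot v\text{ is finitely generated over }\Z\Pi_0\}.
$$
This is a submodule, because $\Pi_0$ and $\Pi_V$ are normal. It does not change if $\Pi_V$ is replaced by a finite index subgroup containing~$\Pi_0$. We have $Y^0=Y$ and
\begin{equation}\label{eq_cap}
Y^V\cap Y^{V'}=Y^{V+V'}.
\end{equation}
Indeed, if $v$ lies in the left-hand side, then $\Z\Pi_{V'}\cdot v$ is generated over $\Z\Pi_0$ by finitely many elements of~$Y^V$, and $\Pi_V\Pi_{V'}$ has finite index in $\Pi_{V+V'}$. The opposite inclusion holds because $\Z\Pi_0$ is Noetherian.

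\begin{defin}
A $\Pi$-module is \textit{$(\Pi,\Pi_0)$-small}, or simply \textit{small}, if each of its finitely generated submodules has a finite filtration whose factors~$Y_i$ satisfy $Y_i=Y_i^{V_i}$ for some nonzero subspaces~$V_i$.
\end{defin}

For example, a vector fixed by an element of $\Pi\setminus\Pi_0$ generates a small module.

\begin{lem}\label{lem_serre}
\textnormal{(1)} Submodules, quotients, extensions, and arbitrary direct sums of small modules are small.

\textnormal{(2)} A module is small if and only if each of its nonzero quotients~$Y$ has $Y^V\ne0$ for some $V\ne0$.

\textnormal{(3)} If $\Pi_0\subset\Pi'\subset\Pi$, then a $\Pi$-module that is $(\Pi',\Pi_0)$-small is $(\Pi,\Pi_0)$-small.
\end{lem}

\begin{proof}
(1) Submodules and quotients cause no difficulty. In an extension, a finitely generated submodule meets the kernel in a finitely generated submodule, so two filtrations can be concatenated. A finitely generated submodule of a direct sum lies in a finite direct sum.

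(2) The condition is necessary by~(1). Conversely, the sum of all small submodules is small. If the quotient~$Y$ by this sum were nonzero, then the preimage of a nonzero submodule~$Y^V$ with $V\ne0$ would be a larger small submodule.

(3) This follows from~(2), since a quotient $\Pi$-module is a quotient $\Pi'$-module.
\end{proof}

For a nonzero module~$Y$, let $\CV(Y)$ be the set of subspaces~$V$ that are maximal subject to $Y^V\ne0$. By a \textit{symmetry} of~$Y$ we mean an automorphism~$\varphi$ of the pair $(\Pi,\Pi_0)$ together with an additive automorphism~$\psi$ of~$Y$ such that $\psi(av)=\varphi(a)\psi(v)$. The next lemma plays the role that subgroup displacement plays in~\cite{Gai25}.

\begin{lem}\label{lem_sym}
Let $Y$ be a nonzero finitely generated $\Pi$-module.

\textnormal{(1)} The set $\CV(Y)$ is finite.

\textnormal{(2)} Suppose that $\Lambda=\Lambda'\otimes H'$, where $H'\ne0$ is a unimodular symplectic lattice. Assume that, for every $a\in\Sp(H')$, the automorphism $1\otimes a$ of~$\Lambda$ is induced by a symmetry of~$Y$. Then every member of $\CV(Y)$ has the form $V'\otimes H'$ with $V'\subset\Lambda'\otimes\Q$.
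\end{lem}

\begin{proof}
(1) As $Y$ is Noetherian, it is enough to show that $Y^{V_1}+\dots+Y^{V_n}$ is a direct sum for distinct $V_i\in\CV(Y)$. Assume this for $n-1$ summands, and let $v$ be a nonzero element of $Y^{V_n}\cap\bigoplus_{i<n}Y^{V_i}$. The projections onto the summands are $\Pi$-linear. Hence a nonzero component of~$v$ lies in $Y^{V_n}\cap Y^{V_i}$ for some $i<n$. By~\eqref{eq_cap} this contradicts maximality.

(2) Symmetries permute the finite set $\CV(Y)$, so each member is invariant under a finite index subgroup of $\Sp(H')$. This subgroup is Zariski dense, and hence acts absolutely irreducibly on $H'\otimes\Q$.
\end{proof}

\begin{lem}\label{lem_central}
Let a group $\Theta$ act on a $\Pi$-module~$Y$ by $\Pi$-linear maps. All modules $H_p(\Theta;Y)$ are small in each of the following cases:
\begin{enumerate}
\item $Y$ is small;
\item $\Theta$ has a central element~$f$ such that $f-1\colon Y\to Y$ has small kernel and cokernel.
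\end{enumerate}
\end{lem}

\begin{proof}
In case~(1), $H_p(\Theta;Y)$ is a subquotient of a direct sum of copies of~$Y$. In case~(2), the map induced by $f-1$ factors as
$$
H_p(\Theta;Y)\longrightarrow H_p(\Theta;(f-1)Y)\longrightarrow H_p(\Theta;Y).
$$
Both arrows have small kernels, by~(1) and the long exact sequences. Their composite is zero, since $f$ is central.
\end{proof}

The last lemma is a simple relative of Bernstein's inequality for quantum tori, cf.~\cite{McPe88}.

\begin{lem}\label{lem_heis}
Let $N$ be a normal subgroup of a group~$\Pi$, and let $a,b,t\in\Pi$. Suppose that $t$ is central modulo~$N$ and that $(a,b)\in t^mN$ with $m\ne0$. If a $\Pi$-module~$Y$ is finitely generated over $\Z[N\langle t\rangle]$, then it is finitely generated over~$\Z N$.
\end{lem}

\begin{proof}
Choose a finitely generated $\Z N$-submodule $Y_0$ whose translates by the powers of~$t$ span~$Y$, and put $Y_j=\sum_{|i|\le j}t^iY_0$. There is a constant~$c$ such that $a^{\pm1}$ and $b^{\pm1}$ map $Y_0$ into~$Y_c$. Then they map $Y_j$ into $Y_{j+c}$ for all~$j$. Since $(a^n,b^{\pm n})\in t^{\pm mn^2}N$, we get $t^{\pm mn^2}Y_0\subset Y_{4cn}$. Take $n$ so large that $e=|m|n^2>4cn$. Then $t^{\pm e}Y_0\subset Y_{e-1}$. Hence $Y_{e-1}$ is invariant under $t^{\pm1}$, and so it equals~$Y$.
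\end{proof}

\section{Preliminaries on stabilizers of curve systems}\label{section_stab}

From now on, $L$ and $N$ are as in Theorem~\ref{thm_gen}. Put $Q=\Mod(\Sigma_g)/L$, so that $Q/N=\Sp(H)$. For a subgroup $B\subset\Sp(H)$, we denote its preimage in~$Q$ by~$\wt B$. It is polycyclic whenever $B$ is.

In Sections~\ref{section_stab}--\ref{section_base} we fix a subsurface~$F$ of genus~$h$ with connected boundary, where $2\le h\le g-1$, and a primitive class $x\in H_F=H_1(F)$. Let $T$ be the complementary subsurface, let $r=g-h$ be its genus, and put $H_T=H_1(T)$.

\subsection{Point-pushing subgroups}
Choose disjoint oriented curves $\gamma_1,\dots,\gamma_r$ in~$T$ whose union does not separate~$T$. Their classes $c_1,\dots,c_r$ form a basis of a Lagrangian subgroup $K\subset H_T$. Let $\Gamma\subset\Mod(\Sigma_g)$ be the subgroup that fixes each oriented curve~$\gamma_j$ up to isotopy.

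Cut $\Sigma_g$ along these curves and glue a disk with a marked point to each boundary circle. We get a closed surface~$C$ of genus~$h$ with marked points $p_1,\dots,p_{2r}$, where $p_{2j-1}$ and~$p_{2j}$ come from~$\gamma_j$. We identify $H_1(C)$ with $K^\perp/K=H_F$. For $0\le i\le 2r$, let $C_i$ be the surface~$C$ with only the points $p_{i+1},\dots,p_{2r}$ marked.

The group $\Gamma$ surjects onto each pure mapping class group $\PMod(C_i)$. Denote the kernel by~$P_i$, and put $P=P_{2r}$. The following facts are standard, see~\cite[Sections~3.6 and~4.2]{FaMa12}.
\begin{itemize}
\item The group $P_0\cong\Z^r$ is generated by the twists $T_{\gamma_j}$ and is central in~$\Gamma$.
\item By the Birman exact sequence, $P_i/P_{i-1}\cong\pi_1(C\setminus\{p_{i+1},\dots,p_{2r}\},p_i)$.
\end{itemize}
In particular, $P$ is of type $FP_\infty$, and $\Gamma/P=\Mod(C)$.

\subsection{Subgroups of the symplectic group}
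Let $R\subset\Sp(H)$ consist of the elements acting trivially on~$K$ and on $K^\perp/K$. Let $S\subset R$ consist of those acting trivially on~$K^\perp$. Then $P$ maps into~$R$. The group $S$ is contained in $\Sp(H_T)$ and commutes with every element of $\Sp(H)$ that is trivial on~$K$. There is an isomorphism
$$
R/S\cong K\otimes H_F
$$
under which $\kappa\otimes y$ acts on $K^\perp$ by $w\mapsto w+(w\cdot y)\kappa$. A direct computation on~$K^\perp$ shows that, for $v\in K^\perp$ with image $y\in H_F$ and for $\kappa\in K$,
\begin{equation}\label{eq_push}
t_{v+\kappa}t_v^{-1}\text{ lies in }R\text{ and represents }\kappa\otimes y.
\end{equation}
Let $R_x\subset R$ be the preimage of $K\otimes x$, and set
$$
A_x=\langle t_x\rangle R_x,\qquad B_x=\langle t_x\rangle R.
$$
The groups $A_x$ and $A_x/S$ are free abelian. By~\eqref{eq_push}, we have $t_{x+\kappa}\in A_x\setminus S$ for all $\kappa\in K$. It follows that $A_x$ is normal in the polycyclic group~$B_x$.

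\subsection{Coefficients}
Suppose that a subgroup $\Delta\subset\Mod(\Sigma_g)$ maps into $B\subset\Sp(H)$. Then $\Delta$ acts on $\Z\wt B$ by left multiplication, and $b\in\wt B$ acts by $w\mapsto wb^{-1}$. The two actions commute. Hence $H_*(\Delta;\Z\wt B)$ is a $\wt B$-module, and all exact sequences and spectral sequences below consist of $\wt B$-modules. Shapiro's lemma gives a $\wt B$-linear map
\begin{equation}\label{eq_shapiro}
H_k(\Delta;\Z\wt B)\longrightarrow H_k(\Mod(\Sigma_g);\Z Q)=H_k(L).
\end{equation}
Its image contains the image of $H_k(\Delta\cap L)$.

\section{Action of multitwists}\label{section_twist}

In this section $(B,A)$ is one of the two pairs $(R,R)$ and $(B_x,A_x)$. We put $W=\Z\wt B$, and ``small'' means $(\wt A,\wt S)$-small.

By a \textit{multitwist} on~$C_i$ we mean a product $f=\prod T_{\delta_j}^{n_j}$ over a nonempty collection of disjoint, essential, pairwise non-isotopic curves, with all $n_j\ne0$. Move these curves by an isotopy of~$C_i$ so that they avoid $p_1,\dots,p_i$. The same product then defines a multitwist on each $C_{i'}$ with $i'<i$, and also an element of~$\Gamma$. We call these \textit{lifts} of~$f$. They depend on the isotopy.

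\begin{defin}
A multitwist on~$C_i$ is \textit{good} if each of its lifts to~$\Gamma$ acts on~$H$ by an element of $A\setminus S$.
\end{defin}

Lifts of a good multitwist to the surfaces $C_{i'}$ are again good.

\begin{propos}\label{propos_twist}
Let $f$ be a good multitwist on~$C_i$. Then, for every~$q$, the endomorphism $f-1$ of $H_q(P_i;W)$ has small kernel and cokernel.
\end{propos}

\begin{proof}
Let $\Delta\subset\Gamma$ be the preimage of the infinite cyclic group $\langle f\rangle$. By the Wang sequence, the cokernel in question is a submodule of $H_q(\Delta;W)$, and the kernel is a quotient of $H_{q+1}(\Delta;W)$. So it suffices to prove that $H_*(\Delta;W)$ is small. We use induction on~$i$.

Suppose that $i=0$. Then $\Delta$ is abelian, being generated by~$P_0$ and a lift of~$f$. Let $\bar\Delta$ and $\bar f$ be the images in~$\wt B$ of~$\Delta$ and of this lift. The group $H_*(\Delta;W)$ is the direct sum of the groups $H_*(\Delta;\Z[\bar\Delta b])$ over the cosets $\bar\Delta b\subset\wt B$. On $\Z[\bar\Delta b]$, right multiplication by $b^{-1}\bar fb$ coincides with left multiplication by~$\bar f$. Therefore $b^{-1}\bar fb$ acts trivially on the corresponding summand. This element lies in $\wt A\setminus\wt S$, because $A$ and~$S$ are normal in~$B$. Thus $H_*(\Delta;W)$ is a sum of small modules.

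Suppose that $i\ge1$. The Birman exact sequence identifies $\Delta/P_{i-1}$ with the fundamental group of the mapping torus of~$f$ on $C\setminus\{p_{i+1},\dots,p_{2r}\}$. Cut this mapping torus along the tori over the curves~$\delta_j$. The pieces are products $X\times S^1$, where $X$ runs over the complementary components of the curves. Hence $\Delta/P_{i-1}$ is the fundamental group of a finite graph of groups with vertex groups $\pi_1(X)\times\langle f_X\rangle$. Here $f_X$ is a lift of~$f$ to $C_{i-1}$ for which $p_i$ lies in~$X$. Each edge group is the fundamental group of a boundary torus of a piece, so it is abelian and contains such a lift.

Thus every vertex group and every edge group has a good multitwist on $C_{i-1}$ in its centre. By the induction hypothesis and Lemma~\ref{lem_central}(2), these groups have small homology with coefficients in $H_q(P_{i-1};W)$. By the Mayer--Vietoris sequence, so does $\Delta/P_{i-1}$. The Lyndon--Hochschild--Serre spectral sequence now shows that $H_*(\Delta;W)$ is small.
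\end{proof}

\section{Homology of the braid group}\label{section_fibre}

The goal of this section is the following proposition.

\begin{propos}\label{propos_fibre}
If $q<2r$, then $H_q(P;\Z\wt B_x)$ is $(\wt A_x,\wt S)$-small.
\end{propos}

We first work with the pair $(B,A)=(R,R)$ and add the marked points two at a time. The use of a connected commutation graph below is familiar from the theory of Bieri--Neumann--Strebel invariants, see~\cite{KMM15} and~\cite{ErHe18}.

\begin{lem}\label{lem_pair}
For $1\le j\le r$, the group $P_{2j}/P_{2j-2}$ is generated by finitely many multitwists on $C_{2j-2}$ that are good for $(R,R)$ and whose commutation graph is connected.
\end{lem}

\begin{proof}
Write $p=p_{2j-1}$, $p'=p_{2j}$, and $X=C\setminus\{p_{2j+1},\dots,p_{2r}\}$. The group is finitely generated. It is generated by the pushes of~$p$ along loops in $X\setminus\{p'\}$ and the pushes of~$p'$ along loops in $X\setminus\{p\}$.

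Consider such a push along a simple loop with nonzero class $y\in H_1(C)$. It equals $T_\delta T_{\delta'}^{-1}$, where $\delta$ and~$\delta'$ bound an annulus around the loop. For any lift, this annulus contains exactly one of $p$ and~$p'$, possibly some of $p_1,\dots,p_{2j-2}$, and no other marked points. Hence the classes in~$H$ of the two lifted curves differ by an element
$$
\kappa=\pm c_j+\sum_{i<j}n_ic_i\ne0.
$$
By~\eqref{eq_push}, the lift represents $\pm\kappa\otimes y\ne0$ in $R/S$. So the push is good.

Since $h\ge2$, we can choose simple loops $\alpha_1,\alpha_2$ in~$X$ that cross transversally at~$p$ and have no other common point, and similar loops $\beta_1,\beta_2$ through~$p'$ that are disjoint from $\alpha_1\cup\alpha_2$. The space $X\setminus\{p'\}$ is the union of the open sets $X\setminus\beta_1$ and $X\setminus\beta_2$, whose intersection is connected. Each of these two surfaces has positive genus, so its fundamental group is generated by nonseparating simple loops. Consequently, $\pi_1(X\setminus\{p'\},p)$ is generated by simple loops that are nonzero in $H_1(C)$ and miss $\beta_1$ or~$\beta_2$. The push of~$p$ along such a loop commutes with the push of~$p'$ along $\beta_1$ or along~$\beta_2$.

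The same holds with the roles of $p$ and~$p'$ exchanged. Take a finite generating set of pushes of these two kinds, and add to it the four pushes along $\alpha_1,\alpha_2,\beta_1,\beta_2$. Each $\alpha$-push commutes with each $\beta$-push, so the commutation graph is connected.
\end{proof}

\begin{lem}\label{lem_fibre}
If $q<2r$, then $H_q(P;\Z\wt R)$ is $(\wt R,\wt S)$-small.
\end{lem}

\begin{proof}
Fix $j$ and~$q$, and put $\Theta=P_{2j}/P_{2j-2}$ and $Y=H_q(P_{2j-2};\Z\wt R)$. Choose a spanning tree in the commutation graph from Lemma~\ref{lem_pair}. Let $\Theta'$ be the right-angled Artin group of this tree, so that $\Theta'$ surjects onto~$\Theta$. The group $\Theta'$ is an iterated amalgam of copies of~$\Z^2$ over copies of~$\Z$, each of which contains a standard generator. By Proposition~\ref{propos_twist}, Lemma~\ref{lem_central}(2), and the Mayer--Vietoris sequence, $H_*(\Theta';Y)$ is small. The map $H_p(\Theta';Y)\to H_p(\Theta;Y)$ is surjective for $p\le1$. Therefore
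\begin{equation}\label{eq_two}
H_p\bigl(P_{2j}/P_{2j-2};H_q(P_{2j-2};\Z\wt R)\bigr)\text{ is small for }p\le1\text{ and all }q.
\end{equation}

We now show by induction on~$j$ that $H_n(P_{2j};\Z\wt R)$ is small for $n<2j$. For $j=0$ there is nothing to prove. Consider a term $E^2_{p,q}$ with $p+q<2j$ in the spectral sequence of the normal subgroup $P_{2j-2}\subset P_{2j}$. If $p\le1$, it is small by~\eqref{eq_two}. Otherwise $q<2j-2$, and it is small by the induction hypothesis and Lemma~\ref{lem_central}(1).
\end{proof}

The loops used so far had no relation to~$x$. We bring $x$ in by symmetry.

\begin{proof}[Proof of Proposition~\ref{propos_fibre}]
Let $Y=H_q(P;\Z\wt R)$. We claim that $Y$ is $(\wt R_x,\wt S)$-small. It is a finitely generated $\wt R$-module, since $P$ is of type $FP_\infty$ and $\Z\wt R$ is Noetherian. The group $\Gamma$ acts by conjugation on both $P$ and~$\wt R$, and hence acts on~$Y$ by symmetries. These induce all automorphisms $1\otimes a$ of $R/S=K\otimes H_F$ with $a\in\Sp(H_F)$.

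Assume that $Y\ne0$. By Lemma~\ref{lem_fibre}, all members of $\CV(Y)$ are nonzero. By Lemma~\ref{lem_sym}(2), each of them contains a nonzero vector $\kappa\otimes x$. Thus
$$
Y'=\sum_{V\in\CV(Y)}Y^V
$$
is a nonzero $\Gamma$-invariant submodule that is $(\wt R_x,\wt S)$-small. The same argument applies to $Y/Y'$, and so on. The process stops because $Y$ is Noetherian, and the claim follows.

Now decompose $\wt B_x$ into cosets of~$\wt R$. As an $\wt R_x$-module, $H_q(P;\Z\wt B_x)$ is a direct sum of copies of~$Y$, twisted by automorphisms of the pair $(\wt R_x,\wt S)$. So it is $(\wt R_x,\wt S)$-small, and Lemma~\ref{lem_serre}(3) completes the proof.
\end{proof}

\section{Homology of the stabilizer}\label{section_base}

The \textit{complex of homologous curves} $\CC_x(C)$ is the full subcomplex of the curve complex of the closed surface~$C$ on the curves that represent~$\pm x$. It is nonempty, and Minahan~\cite{Min23} proved that its reduced integral homology vanishes in degrees at most $h-3$.

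Let $\Gamma_x\subset\Gamma$ be the preimage of~$B_x$.

\begin{propos}\label{propos_stab}
If $k\le 2g-h-2$, then $H_k(\Gamma_x;\Z\wt B_x)$ is $(\wt A_x,\wt S)$-small.
\end{propos}

\begin{proof}
The group $J=\Gamma_x/P$ is the preimage of $\langle t_x\rangle\subset\Sp(H_F)$ in $\Mod(C)$. Put $Y_q=H_q(P;\Z\wt B_x)$. It suffices to show that $H_p(J;Y_q)$ is small when
$$
p+q\le 2g-h-2=(h-2)+2r.
$$
For $q<2r$ this follows from Proposition~\ref{propos_fibre} and Lemma~\ref{lem_central}(1). So we may assume that $p\le h-2$.

The group $J$ acts on $\CC_x(C)$. By Minahan's theorem, the map from equivariant homology
$$
H_p^J(\CC_x(C);Y_q)\longrightarrow H_p(J;Y_q)
$$
is surjective. Let $\sigma$ be a simplex and $\alpha$ one of its vertices. The stabilizer $J_\sigma$ is generated by~$T_\alpha$ and the stabilizer of~$\sigma$ in the Torelli group of~$C$. An element of the Torelli group that preserves a multicurve preserves each component~\cite{Iva92}. Hence $J_\sigma$ fixes $\sigma$ pointwise, and $T_\alpha$ is central in~$J_\sigma$.

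Every lift of~$T_\alpha$ to~$\Gamma$ acts on~$H$ as $t_{x+\kappa}$ for some $\kappa\in K$. Thus $T_\alpha$ is a good multitwist on $C=C_{2r}$ for the pair $(B_x,A_x)$. By Proposition~\ref{propos_twist} and Lemma~\ref{lem_central}(2), all modules $H_*(J_\sigma;Y_q)$ are small. The first page of the spectral sequence for the action of~$J$ consists of direct sums of these modules, see~\cite[Chapter~VII, (7.7)]{Bro82}. So the equivariant homology is small, and hence so is $H_p(J;Y_q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm_gen}}\label{section_proof}

Let $B\subset\Sp(H)$. We call a vector~$v$ of a $\wt B$-module \textit{$B$-finite} if $\Z\wt B\cdot v$ is finitely generated over~$\Z N$. For $a\in\Sp(H)$, we say \textit{$a$-finite} instead of $\langle a\rangle$-finite.

\begin{propos}\label{propos_tx}
Let $F$ be a subsurface of genus~$h$ with connected boundary, where $2\le h\le g-1$, and let $k\le 2g-h-2$. If $z\in H_k(L)$ is supported on~$F$, then $z$ is $t_x$-finite for every primitive $x\in H_F$.
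\end{propos}

\begin{proof}
We use the notation of Section~\ref{section_stab} and put $D=\langle t_x\rangle$.

\textsl{Step 1: a Heisenberg group.} For $v\in H_T$, define $e_v\in\Sp(H)$ by
$$
e_v(w)=w+(w\cdot x)v+(w\cdot v)x.
$$
These elements commute with~$t_x$ and satisfy $e_ve_{v'}=e_{v+v'}t_x^{v'\cdot v}$. Hence
\begin{equation}\label{eq_comm}
(e_v,e_{v'})=t_x^{2v'\cdot v}.
\end{equation}
Let $E$ be the group generated by~$t_x$ and all~$e_v$. It is normalized by $\Sp(H_T)$, and $E/D\cong H_T$ equivariantly. Let $E_K\subset E$ be the preimage of~$K$. For $\kappa\in K$, the element $e_\kappa$ lies in~$R$ and represents $\kappa\otimes x$. Therefore $A_x=E_KS$.

The $t_x$-finite vectors form a subgroup of $H_k(L)$ that is invariant under the preimage in~$Q$ of the centralizer of~$t_x$. Let $M$ be the quotient by this subgroup. Then $M$ has no nonzero $t_x$-finite vectors. Indeed, a preimage of such a vector generates a Noetherian $\wt D$-module that is an extension of two finitely generated $\Z N$-modules.

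Assume that the image $\bar z\in M$ of~$z$ is nonzero. We will derive a contradiction by studying the module $Y=\Z\wt E\cdot\bar z$ relative to the pair $(\wt E,\wt D)$.

\textsl{Step 2: there is a nonzero $\kappa\in K$ with $Y^{\Q\kappa}\ne0$.} The group $L\cap\Mod(F)$ is contained in~$\Gamma_x$. So $z$ lies in the image of the map~\eqref{eq_shapiro} for $\Delta=\Gamma_x$ and $B=B_x$. By Proposition~\ref{propos_stab}, the module $Y_1=\Z\wt A_x\cdot\bar z$ is $(\wt A_x,\wt S)$-small.

The group $\Mod(T)$ centralizes $\Mod(F)$, so it fixes~$z$. It maps onto $\Sp(H_T)$, which contains~$S$. Hence $\Z\wt S\cdot\bar z=\Z N\cdot\bar z$. This has two consequences. First, $Y_1=\Z\wt E_K\cdot\bar z\subset Y$. Second, since $A_x$ is abelian, every vector of~$Y_1$ is $S$-finite.

By smallness, there are a nonzero $v\in Y_1$ and an element $a\in A_x\setminus S$ such that the module generated by~$v$ under the preimage of $\langle a\rangle S$ is finitely generated over $\Z\wt S$. By the second consequence, this module is finitely generated over~$\Z N$. Multiplying $a$ by an element of~$S$, we may assume that $a=t_x^ne_\kappa\ne1$ with $\kappa\in K$, and $v$ is $a$-finite. If $\kappa$ were zero, then $v$ would be $t_x$-finite, which is impossible in~$M$. So $\kappa\ne0$ and $v\in Y^{\Q\kappa}$.

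\textsl{Step 3: conclusion.} The group $\Mod(T)$ fixes~$\bar z$ and normalizes $\wt E$ and~$\wt D$. Thus it acts on~$Y$ by symmetries, and these induce all of $\Sp(H_T)$ on $E/D$. By Lemma~\ref{lem_sym}(2) with $\Lambda'=\Z$, each member of $\CV(Y)$ is either zero or $H_T\otimes\Q$. By Step~2, the second case occurs. Hence $Y$ contains a nonzero $\wt E$-submodule that is finitely generated over $\Z\wt D$. By~\eqref{eq_comm} and Lemma~\ref{lem_heis}, this submodule is finitely generated over~$\Z N$. Its vectors are therefore $t_x$-finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gen}]
Let $z$ be supported on a subsurface~$F$ of genus~$h$, and let $x\in H$ be any primitive class. The component of~$x$ in the orthogonal complement of $H_1(F)$ is a multiple of the class of a nonseparating curve outside~$F$. Choose a one-holed torus outside~$F$ that contains this curve, and join it to~$F$ by a band. The result is a subsurface $F'\supset F$ with connected boundary such that $x\in H_1(F')$. Its genus $h'=h+1$ satisfies $2\le h'\le g-1$ and $k\le 2g-h'-2$. Proposition~\ref{propos_tx}, applied to~$F'$, shows that $z$ is $t_x$-finite. Since $t_{nx}=t_x^{n^2}$, the same is true for all $x\in H$.

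Let $M_0\subset H_k(L)$ consist of the vectors that are $t_x$-finite for every~$x$. The set of transvections is invariant under conjugation, so $M_0$ is a $Q$-submodule, and we have shown that $z\in M_0$. By Tavgen's theorem~\cite{Tav91}, in the form given in~\cite[Section~5]{Gai26a}, there are $x_1,\dots,x_m\in H$ such that
$$
\Sp(H)=D_1\cdots D_m,\qquad D_i=\langle t_{x_i}\rangle.
$$
Hence $Q=\wt D_1\cdots\wt D_m$. If $Y\subset M_0$ is a finitely generated $\Z N$-submodule, then so is $\Z\wt D_i\cdot Y$. Applying this $m$ times, starting from $\Z N\cdot z$, we conclude that $\Z Q\cdot z$ is finitely generated over~$\Z N$.
\end{proof}

\section{Concluding remarks and some open questions}\label{section_open}

The range in Proposition~\ref{propos_stab} is the sum of $h-2$ and~$2r$. A handle outside the support contributes two degrees, which is the rate suggested by the threshold $2g-3$ for infinite generation. A handle inside the support contributes only one. The main problem is whether the first rate holds in general.

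\begin{quest}
Is $H_k(\I_g)$ finitely generated for all $k\le 2g-4$?
\end{quest}

The support condition was used in two ways. It places $z$ in the image of the homology of the stabilizer, and it makes $z$ invariant under $\Mod(T)$. Proposition~\ref{propos_stab} itself concerns all homology classes of the stabilizer, so the next question may be more accessible.

\begin{quest}
Does Theorem~\ref{thm_I} hold for classes that come from the stabilizer in~$\I_g$ of $g-h$ disjoint curves with connected complement?
\end{quest}

Finally, a positive answer to the following question would strengthen Theorem~\ref{thm_I}: all classes supported in genus~$h$ would together span a finitely generated subgroup, see Remark~\ref{rem_short}.

\begin{quest}
Is $H_k(\I_h^1)$ a finitely generated $\Sp_{2h}(\Z)$-module for every~$k$?
\end{quest}

\end{document}
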